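\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{Nonpositive Curvature for the Dual Braid Monoids\\ of Types A and B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brady and McCammond have attached a piecewise Euclidean complex to the lattice of simple elements of each dual braid monoid. In rank at least~4, it can be $\CAT$ only in types A and~B. We prove, for every~$n$, that the complex of type~$B_n$ is $\CAT$ if and only if the complex of type~$A_n$ is. In particular the complexes of types $B_5$ and~$B_6$ are $\CAT$. The proof obtains the type~B complex as a limit of contractible complexes whose singularities are all of type~A. The general conjecture in type~A is not settled here.
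\end{abstract}

\selectlanguage{french}
\begin{center}\textbf{Courbure n\'egative ou nulle pour les mono\"\i des de tresses duaux de types A et B}\end{center}

\noindent\textbf{R\'esum\'e.} Nous montrons, pour tout~$n$, que le complexe de Brady et McCammond de type~$B_n$ est $\CAT$ si et seulement si celui de type~$A_n$ l'est. En particulier, les complexes de types $B_5$ et~$B_6$ sont $\CAT$.

\medskip
\noindent\textbf{Version fran\c caise abr\'eg\'ee.} \`A une droite pr\`es, le c\^one sur le treillis des simples de type~A est un espace de syst\`emes d'arcs pond\'er\'es dans un polygone (proposition~\ref{dictionary}). Pour le type~B, le polygone porte un point int\'erieur, qu'aucun arc ne touche. Nous autorisons des arcs issus de ce point, de poids total~$\eps>0$. L'espace obtenu est contractile et ses singularit\'es sont de type~A (proposition~\ref{local}). Lorsque $\eps$ tend vers~$0$, il converge vers l'espace de type~B (proposition~\ref{limit}). La r\'eciproque provient d'une r\'etraction entre les deux treillis (proposition~\ref{retraction}). Nous ne d\'emontrons pas la conjecture g\'en\'erale en type~A.
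\selectlanguage{english}

\section{Introduction}

The monoid of Birman, Ko \& Lee~\cite{bkl} has an analogue for every finite Coxeter type~$T$, the dual braid monoid~\cite{bes,bw}, for which Picantin gave explicit presentations in types B and~D~\cite{pic}. Its simple elements form a graded lattice~$\NC(T)$, from which one builds a finite classifying space~$K(T)$ for the Artin--Tits group~\cite{bra,bw}. Brady \& McCammond~\cite{bm} made the order complex~$|P|$ of a bounded graded poset~$P$ into a metric space, the \emph{orthoscheme complex}: each maximal chain spans a Euclidean simplex in which the edge from $p$ to $q>p$ has length $\sqrt{\rk q-\rk p}$. They showed that $K(T)$ is locally $\CAT$ whenever $|\NC(T)|$ is $\CAT$, and conjectured that this is always the case in type~A. This would make all braid groups $\CAT$.

\begin{notation}
We write $\NC_m=\NC(A_{m-1})$ for the lattice of noncrossing partitions of $m$~points on a circle; a partition with $b$~blocks has rank $m-b$. Following Reiner~\cite{rei} (see~\cite{pic}), $\NC(B_n)$ is the lattice of noncrossing partitions of $1,\dots,n,-1,\dots,-n$ that are invariant under the halfturn $i\mapsto-i$. Such a partition has at most one invariant block, its \emph{zero block}. If the other blocks form $p$~opposite pairs, its rank is $n-p$.
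\end{notation}

\begin{proposition}[\cite{bm}]\label{rankfour}
The complex $|\NC(T)|$ is $\CAT$ if $T$ has rank at most~$3$ or is $A_4$ or~$B_4$. It is not $\CAT$ if $T$ is $D_4$, $F_4$ or~$H_4$.
\end{proposition}

\begin{proposition}[\cite{hks,jeo}]\label{seven}
The complex $|\NC(A_n)|$ is $\CAT$ for $n\le6$.
\end{proposition}

The case $n=5$ is due to Haettel, Kielak \& Schwer and the case $n=6$ to Jeong; see~\cite{pv} for a recent account. In type~B, we know of no result beyond rank~4. The halfturn does not help directly. It realizes $|\NC(B_n)|$ as a fixed set in $|\NC(A_{2n-1})|$, but the rank almost doubles and the induced metric is not a multiple of the orthoscheme metric: creating the zero block raises the type~A rank by~1, whereas the other covering relations raise it by~2. We compare the two types in the same rank.

\begin{theorem}\label{main}
For every $n\ge1$, the complex $|\NC(B_n)|$ is $\CAT$ if and only if $|\NC(A_n)|$ is $\CAT$.
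\end{theorem}

Thus the curvature problem for all finite Coxeter types reduces to type~A, rank by rank. The theorem falls short of the Brady--McCammond conjecture, and proves no new case of it. Nor does it give new $\CAT$ groups, since the Artin--Tits group of type~$B_n$ has finite index in that of type~$A_n$. What it determines is the geometry of the type~B dual structure itself.

Section~\ref{arcs} describes both complexes by weighted arcs. In type~A this is a form of McCammond's description by noncrossing hypertrees~\cite{mcc}, and spaces of weighted arcs of this kind appear in the work of Kaufmann, Livernet \& Penner on cacti~\cite{klp}. The main step is the degeneration of Section~\ref{AtoB}. The converse, in Section~\ref{BtoA}, is elementary.

\section{Weighted arcs for the lattices of types A and B}\label{arcs}

We begin with two general remarks. Let $P$ be a finite bounded graded poset of rank~$r$. Let $\C(P)$ be the set of nondecreasing right-continuous maps $x\colon\R\to P$ that take the least value near~$-\infty$ and the greatest value near~$+\infty$. The \emph{heights} of~$x$ are the numbers $h_k=\min\{h:\rk x(h)\ge k\}$. The maps with values in a given maximal chain form a \emph{chamber}, which the heights identify with $\{h_1\le\dots\le h_r\}\subset\R^r$. We give $\C(P)$ the resulting length metric. Then $|P|$ is the subset where all heights lie in~$[0,1]$. Truncating heights is a 1-Lipschitz retraction onto this subset, and its translated dilates exhaust~$\C(P)$. Hence $|P|$ is $\CAT$ if and only if $\C(P)$ is. Adding a constant to all heights splits off a line, and we denote the other factor by~$\C(P)/\R$.

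Next, call an order-preserving map \emph{short} if it does not increase the difference of ranks between comparable elements. The successive edges of an orthoscheme are orthogonal, so a short map induces a 1-Lipschitz map of orthoscheme complexes. Suppose that $Q\to P\to Q$ are short maps whose composite is the identity. Then the geodesic space~$|Q|$ embeds isometrically in~$|P|$, and is $\CAT$ if $|P|$ is. Adding singletons and deleting points gives, in particular,
\begin{equation}\label{smaller}
|\NC_m|\text{ is }\CAT\quad\Longrightarrow\quad\C(\NC_k)\text{ is }\CAT\text{ for all }k\le m.
\end{equation}

\medskip
Let $\Pi_m$ be an oriented disc with $2m$~marked boundary points, coloured alternately black and white. Let $\Pi_n^\bullet$ be $\Pi_n$ with an additional black point~$o$ in its interior. An \emph{arc} is an isotopy class of simple paths that join a black point to a white point, avoid the other marked points, and are not isotopic to a side of the disc. The arcs issuing from~$o$ are \emph{radii}, and the others are \emph{chords}. There are finitely many arcs. Two arcs are \emph{compatible} if they can be drawn with disjoint interiors, and a \emph{system} is a set of pairwise compatible arcs. The $n$~radii form a system.

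Cutting along a system~$\Sigma$ gives its \emph{faces}. Each face~$F$ is a polygon with $2k$~corners of alternating colours. If $\Sigma$ has no radius, one face of~$\Pi_n^\bullet$ contains $o$ in its interior. Define the \emph{mass} of~$F$ by
\[
\mu(F)=\begin{cases}k&\text{if $o$ is interior to $F$,}\\ k-1&\text{otherwise.}\end{cases}
\]
Masses are positive, and they are additive when a face is cut along a further arc. So the total mass is $m-1$ in~$\Pi_m$ and $n$ in~$\Pi_n^\bullet$.

Orient all arcs and sides from black to white, and say that what lies on their left is \emph{above} them. A face lies alternately above and below its edges. A side is a \emph{lower side} if the disc lies above it, and an \emph{upper side} otherwise. Turning around a marked point, one crosses all the arcs issuing from it in the same direction.

Let $e_v$ be the basis vector indexed by the arc~$v$. A \emph{variation} on~$\Sigma$ is a vector $\delta=\sum_{v\in\Sigma}\delta_ve_v$ whose coordinates on the radii sum to zero. The dual graph of~$\Sigma$ is a tree if $\Sigma$ has no radius. Otherwise it has exactly one cycle, which crosses all the radii of~$\Sigma$ in the same direction. In both cases $\delta$ has a \emph{potential}, unique up to a constant: a function~$\varphi$ on the faces such that
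\[
\delta_v=\varphi(\text{face above }v)-\varphi(\text{face below }v)\qquad\text{for all }v\in\Sigma.
\]
We put a Euclidean norm on variations by
\begin{equation}\label{norm}
|\delta|^2=\min_{\varphi}\sum_F\mu(F)\,\varphi(F)^2,
\end{equation}
where $\varphi$ runs over the potentials of~$\delta$. Since masses are additive, $|\delta|$ does not change when $\Sigma$ is enlarged.

A \emph{weighting} is a vector $y=\sum y_ve_v$ with $y_v\ge0$ whose support is a system. Let $X_m$ be the set of weightings of~$\Pi_m$. For $\eps\ge0$, let $Z_\eps$ be the set of weightings of~$\Pi_n^\bullet$ in which the radii have total weight~$\eps$. In each of these sets, the weightings supported in a given system form a convex polyhedron, which we call a \emph{cell} and metrize by~\eqref{norm}. We obtain finite complexes of Euclidean polyhedra. With their length metrics they are proper geodesic spaces. We write $d_\eps$ for the metric of~$Z_\eps$.

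\begin{proposition}\label{dictionary}
{\rm(i)} The pairs consisting of a weighting of~$\Pi_m$ and one of its potentials are in bijection with~$\C(\NC_m)$. The heights are the values~$\varphi(F)$, each repeated $\mu(F)$~times. In particular $X_m$ is isometric to~$\C(\NC_m)/\R$.

{\rm(ii)} The space $Z_0$ is isometric to~$\C(\NC(B_n))/\R$.
\end{proposition}

\begin{proof}
(i) We may assume $m\ge2$. Draw $\Pi_m$ as a regular polygon with straight arcs, and regard $\NC_m$ as the noncrossing partitions of the $m$~lower sides. For $\pi\in\NC_m$, let $H(\pi)$ be the union of the convex hulls of its blocks. These hulls are pairwise disjoint, and $\pi\le\pi'$ is equivalent to $H(\pi)\subset H(\pi')$. The hull of a block with $b\ge2$ elements is a $2b$-gon, of mass $b-1$, and it lies below those of its edges that are not lower sides. So the total mass of~$H(\pi)$ is~$\rk\pi$.

Let $x\in\C(\NC_m)$. The sets $H(x(h))$ increase from the union of the lower sides to the whole polygon. Hence the arcs occurring in their boundaries form a system~$\Sigma$. Let $\varphi(F)$ be the least~$h$ such that the face~$F$ of~$\Sigma$ is contained in~$H(x(h))$. This function increases strictly from below to above across each arc of~$\Sigma$. So it is a potential of a weighting with support~$\Sigma$.

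Conversely, let $\varphi$ be a potential of a weighting, defined on the faces of its support. Let $H_h$ be the union of the lower sides and of the closed faces with $\varphi\le h$. Around each vertex, $\varphi$ increases from the lower side to the upper side. So the faces of~$H_h$ at this vertex are consecutive and start at the lower side. It follows that each component of~$H_h$ is the convex hull of the lower sides it contains. Thus $H_h=H(x(h))$ for a unique $x\in\C(\NC_m)$.

The two constructions are inverse to each other. Since $\rk x(h)$ is the total mass of the faces with $\varphi\le h$, the heights are as stated. Modulo translations, each chamber is therefore mapped linearly and isometrically into a cell, and the chambers subdivide the cells. This gives the isometry.

(ii) The double cover of~$\Pi_n^\bullet$ branched at~$o$ is~$\Pi_{2n}$, and the deck transformation is the halfturn. Opposite vertices of~$\Pi_{2n}$ have the same colour, so no arc is a diameter. The points of~$Z_0$ thus correspond to the invariant weightings of~$\Pi_{2n}$. Such a weighting has a central face, which the halfturn preserves, so its potentials are invariant too. By~(i), the pairs consisting of a point of~$Z_0$ and a potential correspond to the points of~$\C(\NC(B_n))$.

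It remains to compare heights. For $\pi\in\NC(B_n)$, let $z(\pi)$ be~1 if $\pi$ has a zero block, that is, if $H(\pi)$ contains the centre, and~0 otherwise. The type~B rank of~$\pi$ is $\frac12(\rk\pi+z(\pi))$, where $\rk$ is the rank in~$\NC_{2n}$. A pair of opposite $2k$-gons in~$H(\pi)$ contributes $k-1$ to this number, and a central $4k$-gon contributes $\frac12(2k-1+1)=k$. These are the masses of their images in~$\Pi_n^\bullet$. We conclude as in~(i).
\end{proof}

\section{From type A to type B}\label{AtoB}

The singularities of~$Z_0$ that are not of type~A come from the face containing~$o$. When $\eps>0$ there is no such face.

\begin{proposition}\label{local}
Let $\eps>0$.

{\rm(i)} The space $Z_\eps$ is contractible.

{\rm(ii)} Let $y\in Z_\eps$, and let $2k_F$ be the number of corners of the face~$F$ of its support. Then $\sum_F(k_F-1)=n$, and the tangent cone of~$Z_\eps$ at~$y$ is isometric to
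\[
\Bigl(\prod_F\C(\NC_{k_F})\Bigr)\Big/\R,
\]
where $\R$ acts by adding the same constant to all heights.

{\rm(iii)} If $|\NC(A_n)|$ is $\CAT$, then so is~$Z_\eps$.
\end{proposition}

\begin{proof}
(i) Multiply the weights of all chords by a factor decreasing from 1 to~0. This deformation retracts $Z_\eps$ onto the weightings supported on radii. These form a simplex, because the radii are pairwise compatible.

(ii) The support~$\Sigma$ of~$y$ contains a radius. So each face~$F$, once cut out, is a copy of~$\Pi_{k_F}$ without interior point, and $\sum_F(k_F-1)$ is the total mass~$n$. The arcs compatible with~$\Sigma$ and not in~$\Sigma$ are exactly the arcs of these polygons. A system $\Sigma'\supset\Sigma$ is therefore the same thing as an independent choice of a system in each~$F$.

The tangent cone at~$y$ is the union, over all such~$\Sigma'$, of the sets of variations~$\delta$ on~$\Sigma'$ with $\delta_v\ge0$ for $v\in\Sigma'\setminus\Sigma$. Taking potentials identifies the variations on~$\Sigma'$ with all functions on the faces of~$\Sigma'$, modulo constants. Indeed, the differences of any such function across the radii automatically sum to zero. The sign conditions say that, inside each~$F$, the function is a potential of a weighting of~$F$. There is no condition across the arcs of~$\Sigma$. By Proposition~\ref{dictionary}(i), the function is thus a point of $\prod_F\C(\NC_{k_F})$. The norm~\eqref{norm} is the norm of the product, modulo the common constant.

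(iii) By~(ii), every $k_F$ is at most $n+1$. By~\eqref{smaller}, the product in~(ii) is $\CAT$, and so is its quotient by~$\R$, which is a direct factor. In a finite polyhedral complex, each point has a neighbourhood isometric to a neighbourhood of the apex of its tangent cone. So $Z_\eps$ is locally $\CAT$. It is complete and simply connected, hence $\CAT$ by the Cartan--Hadamard theorem~\cite[II.4.1]{bh}.
\end{proof}

Every system of chords is compatible with some radius, since the face containing~$o$ has a white corner. For each $y\in Z_0$, choose a radius~$\rho(y)$ compatible with the support of~$y$, and put
\[
y^\eps=y+\eps\,e_{\rho(y)}\in Z_\eps.
\]

\begin{proposition}\label{limit}
For all $y,z\in Z_0$, we have $\lim_{\eps\to0}d_\eps(y^\eps,z^\eps)=d_0(y,z)$.
\end{proposition}

\begin{proof}
(i) We first bound the upper limit. Join $y$ to~$z$ in~$Z_0$ by a path made of finitely many segments, each contained in a cell. For each segment, choose a radius~$\rho$ compatible with the system of its cell, and add~$\eps e_\rho$. We obtain a segment of~$Z_\eps$ of the same length, because the norm~\eqref{norm} does not change when a system is enlarged.

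At a breakpoint~$w$, the two lifted segments end at points $w+\eps e_\rho$ and $w+\eps e_{\rho'}$. Both radii are compatible with the support of~$w$ and with each other. So these points lie in a common cell, at distance~$O(\eps)$. The same applies at the two ends of the path. Hence $\limsup d_\eps(y^\eps,z^\eps)\le d_0(y,z)$.

(ii) For the lower limit we need certain linear functions. Let $\Sigma$ be a system of chords and $u$ a variation on~$\Sigma$. We claim that there is a linear form~$\beta$, on the span of the arcs compatible with~$\Sigma$, such that
\begin{equation}\label{gradient}
\beta(\delta)=\langle\delta,u\rangle\qquad\text{for every system $\Sigma'\supset\Sigma$ and every variation $\delta$ on $\Sigma'$.}
\end{equation}
For a chord~$w$ compatible with~$\Sigma$, put $\beta(e_w)=\langle e_w,u\rangle$, computed in the system $\Sigma\cup\{w\}$. Let $R$ be the set of radii compatible with~$\Sigma$, and fix $\rho_0\in R$. For $\rho\in R$, put $\beta(e_\rho)=\langle e_\rho-e_{\rho_0},u\rangle$, computed in the system $\Sigma\cup R$. The variations on~$\Sigma'$ are spanned by vectors of the forms $e_w$ and $e_\rho-e_{\rho'}$. For these,~\eqref{gradient} holds because inner products do not change when a system is enlarged. This proves the claim. In particular, along any path of~$Z_\eps$ on which the arcs of~$\Sigma$ keep positive weights, $\beta$ is $|u|$-Lipschitz with respect to arc length.

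(iii) Choose a sequence $\eps\to0$ along which $L_\eps=d_\eps(y^\eps,z^\eps)$ tends to its lower limit~$L$, which is finite by~(i). Let $\gamma_\eps\colon[0,1]\to Z_\eps$ be a geodesic from $y^\eps$ to~$z^\eps$, of constant speed~$L_\eps$. Forgetting the weights of the radii defines a map $Z_\eps\to Z_0$ that is linear on each cell. There are finitely many systems, so its Lipschitz constant is bounded independently of~$\eps$. By the Arzel\`a--Ascoli theorem, we may assume that the images of the~$\gamma_\eps$ converge uniformly to a Lipschitz path~$c$ from $y$ to~$z$ in~$Z_0$. The radii have weight at most~$\eps$, so $\gamma_\eps$ itself converges uniformly to~$c$ in coordinates.

Let $t\in(0,1)$ be a time at which all coordinates of~$c$ are differentiable, let $\Sigma$ be the support of~$c(t)$, and let $u=c'(t)$. A coordinate outside~$\Sigma$ has a minimum at~$t$, so its derivative vanishes. Thus $u$ is a variation on~$\Sigma$. Let $\beta$ be the form given by~(ii). There is an interval around~$t$ on which, for all small~$\eps$, the arcs of~$\Sigma$ have positive weight in~$\gamma_\eps$. On this interval $\beta\circ\gamma_\eps$ is $|u|L_\eps$-Lipschitz, and so $\beta\circ c$ is $|u|L$-Lipschitz. Its derivative at~$t$ is $\beta(u)=|u|^2$. Therefore $|u|\le L$.

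For $s$ close to~$t$, the support of~$c(s)$ contains~$\Sigma$, so $c(s)$ and~$c(t)$ lie in a common cell. As $c(s)-c(t)=(s-t)u+o(s-t)$, we get
\[
d_0(c(s),c(t))\le L\,|s-t|+o(s-t).
\]
This holds for almost every~$t$. So the Lipschitz function $t\mapsto d_0(y,c(t))$ has derivative at most~$L$ almost everywhere, and $d_0(y,z)\le L$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{main}]
Assume that $|\NC(A_n)|$ is $\CAT$. By Proposition~\ref{local}, every $Z_\eps$ with $\eps>0$ is $\CAT$. By Proposition~\ref{limit}, the six distances between any four points of~$Z_0$ are limits of the distances between four points of~$Z_\eps$. A complete geodesic space with this property is $\CAT$~\cite[II.3.9]{bh}. By Proposition~\ref{dictionary}(ii), $\C(\NC(B_n))$ is $\CAT$, and therefore so is~$|\NC(B_n)|$.
\end{proof}

\begin{remark}
For $n=2$, the space~$Z_0$ consists of four half-lines with a common origin, one for each atom of~$\NC(B_2)$. For $\eps>0$, the space~$Z_\eps$ is a tree shaped like the letter~H, whose bar has length proportional to~$\eps$. Its two trivalent vertices correspond to the two radii, and the three directions at each of them to the atoms of~$\NC(A_2)$. In general, the point of~$Z_0$ with all weights zero is replaced by a simplex, each of whose $n$~vertices has tangent cone~$\C(\NC(A_n))/\R$.
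\end{remark}

\section{From type B to type A}\label{BtoA}

We now regard $\NC(A_n)$ as the lattice of noncrossing partitions of $0,1,\dots,n$. The ``only if'' part of Theorem~\ref{main} follows from the next statement and the remark on short maps in Section~\ref{arcs}.

\begin{proposition}\label{retraction}
There are maps $\iota\colon\NC(A_n)\to\NC(B_n)$ and $\theta\colon\NC(B_n)\to\NC(A_n)$ that preserve order and rank and satisfy $\theta\circ\iota=\mathrm{id}$.
\end{proposition}

\begin{proof}
(i) Define $\iota(\pi)$ as follows. Each block~$D$ of~$\pi$ not containing~$0$ is replaced by the two blocks $D$ and~$-D$. The block $D_0\cup\{0\}$ containing~$0$ is replaced by the zero block $D_0\cup-D_0$, or discarded if $D_0$ is empty. No other block of~$\pi$ has elements on both sides of an element of~$D_0$, so $\iota(\pi)$ is noncrossing. The map~$\iota$ clearly preserves order and rank.

(ii) Let $\pi\in\NC(B_n)$. Call $i\in\{1,\dots,n\}$ \emph{attached} if its block contains $-j$ for some~$j$ with $1\le j\le i$. All positive elements of the zero block are attached. The convex hull of any other block misses the centre, so the block lies in $\{k+1,\dots,n,-1,\dots,-k\}$ or in the opposite set, for some~$k$. If it has elements of both signs, then in the first case all its positive elements are attached, and in the second case none is. If it has no negative element, none is attached. Thus being attached depends only on the block. Moreover, in each pair $\{D,-D\}$ of nonzero blocks, exactly one has a nonempty unattached positive part.

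Let $\theta(\pi)$ be the partition whose blocks are these unattached positive parts, together with the set formed by~$0$ and all attached elements. The unattached blocks do not cross each other. Suppose that $d<i<d'$, where $d$ and~$d'$ lie in the same unattached block and $i$ is attached. Then $i$ is in the same block of~$\pi$ as a negative element, and this block crosses the block of $d$ and~$d'$, which is impossible. So $\theta(\pi)$ is noncrossing.

If $\pi$ has $p$~pairs of nonzero blocks, then $\theta(\pi)$ has $p+1$ blocks, so both have rank $n-p$. An attached element stays attached in any coarser partition, so $\theta$ preserves order. Finally, the attached elements of~$\iota(\pi)$ are those of~$D_0$, whence $\theta\circ\iota=\mathrm{id}$.
\end{proof}

\section{Curvature of the dual Garside structures}

Theorem~\ref{main} and Proposition~\ref{seven} give the following.

\begin{corollary}
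For $n\le6$, the complex $|\NC(B_n)|$ is $\CAT$, and so $K(B_n)$ is a compact locally $\CAT$ classifying space for the Artin--Tits group of type~$B_n$. The Brady--McCammond conjecture holds if and only if $|\NC(B_n)|$ is $\CAT$ for all~$n$.
\end{corollary}

The other irreducible types are decided by Proposition~\ref{rankfour}. Indeed, $\NC(D_4)$ is a lower interval $[1,u]$ of~$\NC(T)$ when $T$ is $D_n$ with $n\ge4$, $E_6$, $E_7$ or~$E_8$. At a point of~$\C(\NC(T))$ that takes only the value~$u$ between the two extremes, the tangent cone has $\C([1,u])$ as a direct factor. So $\C(\NC(T))$ is not $\CAT$ for these types. Table~\ref{table} sums up the situation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
type & $A_n$ & $B_n$ & $D_n$, $n\ge4$ & $H_3$ & $F_4$, $H_4$ & $E_6$, $E_7$, $E_8$ & $I_2(m)$\\
\hline
from \cite{bm,hks,jeo} & $n\le6$ & $n\le4$ & no & yes & no & no & yes\\
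\hline
with Theorem~\ref{main} & $n\le6$ & same as $A_n$ & no & yes & no & no & yes\\
\hline
\end{tabular}
\caption{Is the orthoscheme complex of the simple elements $\CAT$? A bound on~$n$ indicates the range where the answer is proved to be yes.}\label{table}
\end{table}

\end{document}
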